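\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A short derivation of the parameters of the extended reversible MDS cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C_u$ be the classical reversible $[q+1,2u-1,q-2u+3]$ MDS cyclic code over $\gf(q)$. Sun and Ding found the parameters of its extended code, and of the dual of that code, for $u\in\{2,3,4,\lfloor\frac{q-1}2\rfloor,\lfloor\frac{q+1}2\rfloor\}$, apart from one case left as a conjecture. This paper gives a short elementary proof of their result. The hardest case, $u=4$ with $q\equiv1\pmod4$, is reduced to finding two distinct nonsquares $a,b$ with $(a+1)(b+1)=-4$. Such a pair is either written down or obtained by a direct count. The proof also covers the conjectured case, in which $q$ is an odd power of $5$.
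\end{abstract}

\section{Introduction: motivation, objective and method}

An $[n,k,d]$ code over $\gf(q)$ is a subspace of $\gf(q)^n$ of dimension $k$ whose lightest nonzero words have Hamming weight $d$. It is MDS if $d=n-k+1$. It is near MDS (NMDS) if $d=n-k$ and its dual has minimum distance $k$. For a code $\C$, we write $d(\C)$ for the minimum distance and $A_i(\C)$ for the number of words of weight $i$. The extended code $\overline{\C}$ is formed by appending to each word the negative of the sum of its coordinates.

Sun and Ding \cite{SD} obtained MDS and NMDS codes by extending the classical MDS cyclic codes $\C_u$ of length $q+1$. Their main result gives the parameters of $\overline{\C_u}$ and its dual for five values of $u$. It is spread over several statements in \cite{SD} and is collected in Theorem~\ref{thm-main} below. Some of its cases rest on earlier theorems about BCH codes \cite{TH,DT,TD,LDM}.

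By far the longest argument in \cite{SD} is the one for $u=4$ and odd $q$. It computes six $5\times5$ minors, evaluates sums of reciprocals of shifted traces, and has a separate existence lemma for $q\equiv5\pmod{12}$. That lemma uses quadratic reciprocity and is applied after a descent to the prime field. The descent fails for $q=5^m$ with $m\ge3$ odd, and this case is stated in \cite{SD} as a conjecture. Later work treats antiprimitive BCH codes of designed distance $3$ \cite{XWLC} and BCH codes that attain their designed distance \cite{CCDL}. We know of no other proof of the case $u=4$.

Our objective is to prove the whole result briefly, with the conjectured case included and without using any of the theorems just cited. The method has two steps.
\begin{itemize}
\item Both minimum distances are read from the vanishing coefficients of a polynomial (Lemma~\ref{lem-gap}). No minors are computed.
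\item For $u=4$, a change of variable turns the problem into one about nonsquares of $\gf(q)$. This problem is easy once the cases are separated by the quadratic character of $5$ (Lemma~\ref{lem-nonsquares}).
\end{itemize}
The second step is the main new point. The first is Sylvester's classical apolarity argument for binary forms; criteria of this kind were derived from determinants in \cite{DT,TD,ZSWH,SD}. From \cite{SD} we keep the symmetric choice $\{1,x^{\pm1},y^{\pm1}\}$ of five points, and the idea of comparing a set with its image under an involution. Other borrowed ideas are credited where they appear.

Section~\ref{sec-pre} fixes notation. Section~\ref{sec-codes} describes the codes and states the theorem. Section~\ref{sec-proof} proves it, and Section~\ref{sec-end} concludes.

\section{Preliminaries}\label{sec-pre}

\subsection{Linear codes}

We use the Singleton bound and the fact that a code is MDS exactly when its dual is \cite[Chapter 11]{MS}. The rank of a matrix does not change under field extension. Hence a code over $\gf(q)$ and its span over $\gf(q^2)$ have the same parameters, and so do their duals. Their subcodes vanishing on a given set of positions also have the same dimension. We may therefore compute over $\gf(q^2)$.

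\subsection{Subsets of the unit circle}

Let $q>2$ be a power of a prime $p$, and let $\beta$ generate the group $U=\{x\in\gf(q^2):x^{q+1}=1\}$. For a subset $S\subseteq U$ of size $w$, write
\[
P_S(X)=\prod_{x\in S}(X-x)=\sum_{j=0}^w(-1)^j\sigma_j(S)X^{w-j}.
\]
Since $x^q=x^{-1}$ on $U$, we have
\begin{equation}\label{eq-conj}
\sigma_{w-j}(S)=\sigma_w(S)\,\sigma_j(S)^q.
\end{equation}
Thus $\sigma_j(S)$ and $\sigma_{w-j}(S)$ either both vanish or have their quotient in $U$.

\begin{lemma}\label{lem-four}
Let $q$ be even and let $T\subseteq U$ have size $4$. Then $\sigma_1(T)\ne0$, and the unique root of $\sigma_1(T)X^2+\sigma_3(T)$ lies in $U\setminus T$.
\end{lemma}

\begin{proof}
The polynomial is the derivative of $P_T$, so it vanishes nowhere on $T$. By \eqref{eq-conj}, its two coefficients are therefore nonzero and their quotient is in $U$. As $|U|$ is odd, the square root of this quotient is in $U$.
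\end{proof}

\section{The classical MDS cyclic codes and the main theorem}\label{sec-codes}

Throughout, $2\le u\le\lfloor\frac{q+1}2\rfloor$. Let $\C_u$ be the cyclic code of length $q+1$ over $\gf(q)$ with zeros $\beta^u,\beta^{u+1},\ldots,\beta^{q+1-u}$. Label its $j$-th position by $\beta^j\in U$, and put
\[
L=\Big\{f=\sum_{|i|<u}f_iX^i:\ f_i\in\gf(q^2)\Big\}.
\]
The sum $\sum_{x\in U}x^i$ equals $1$ if $(q+1)\mid i$, and $0$ otherwise. So the vectors $(x^i)_{x\in U}$ with $|i|<u$ form a basis of the span of $\C_u$ over $\gf(q^2)$, and the span of $\overline{\C_u}$ is
\begin{equation}\label{eq-model}
\big\{\big((f(x))_{x\in U},\,-f_0\big):\ f\in L\big\}.
\end{equation}
Let $\B_u$ be the narrow-sense BCH code of length $q+1$ and designed distance $u$, denoted by $\C_{(q,q+1,u,1)}$ in \cite{SD}. It is defined by the equations $\sum_{x\in U}c_xx^i=0$ for $0<|i|<u$.

\begin{theorem}\label{thm-main}
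The code $\overline{\C_u}$ has parameters $[q+2,2u-1,d]$ and its dual has parameters $[q+2,q-2u+3,d^\perp]$. Here $d=q-2u+4$ if $d^\perp=2u$, and $d=q-2u+3$ otherwise. Moreover:
\begin{enumerate}
\item If $u\mid(q+1)$, then $d^\perp=u+1$.
\item If $u\nmid(q+1)$, then $d^\perp=u+2$ in each of the following cases:
 \begin{enumerate}
 \item $(u+1)\mid(q+1)$, or $q$ is a power of $u$;
 \item $u=3$;
 \item $u=4$ and $q$ is odd.
 \end{enumerate}
\item If $q=2^m$, then
 \begin{enumerate}
 \item $d^\perp=7$ for $u=4$ and odd $m\ge5$;
 \item $d^\perp=q-4$ for $u=\frac q2-1$, and $d^\perp=q$ for $u=\frac q2$.
 \end{enumerate}
\end{enumerate}
\end{theorem}

These cases cover $u\in\{2,3,4,\lfloor\frac{q-1}2\rfloor,\lfloor\frac{q+1}2\rfloor\}$ for every admissible $q$. The code is MDS when $d^\perp=2u$ and NMDS when $d^\perp=2u-1$. The theorem is due to Sun and Ding, except for Part 2c) with $q$ an odd power of $5$, which is their conjecture.

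\section{The parameters of the extended codes}\label{sec-proof}

\subsection{General results}

Call a subset $S\subseteq U$ of size $w$ a \emph{gap set} if $P_S$ has no term $X^j$ with $w-u<j<u$. Let $w_u$ be the least size of a gap set. The range of $j$ contains $0$ if $w<u$, and it is empty if $w=2u-1$. Hence
\[
u\le w_u\le 2u-1.
\]

\begin{lemma}\label{lem-gap}
We have $d^\perp=w_u+1$ and $d(\B_u)=w_u$, and $d$ is as stated in Theorem~\ref{thm-main}.
\end{lemma}

\begin{proof}
A vector $((c_x)_{x\in U},c_\infty)$ is orthogonal to \eqref{eq-model} if and only if
\[
\sum_{x\in U}c_xf(x)=c_\infty f_0\qquad\text{for all }f\in L.
\]
Taking $f=X^i$, we see that this holds exactly when $c=(c_x)$ is in the span of $\B_u$ and $c_\infty=\sum_xc_x$. If $c_\infty=0$ and $c\ne0$, then $c$ has weight at least $2u>w_u$, because an element of $L$ can take arbitrary values at any $2u-1$ points of $U$.

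Now fix $S\subseteq U$ of size $w$. A solution with $c_\infty\ne0$ and $c$ supported in $S$ exists if and only if the linear form $f\mapsto f_0$ is a combination of the evaluations at points of $S$. Equivalently, $f_0=0$ for every $f\in L$ that vanishes on $S$. These $f$ are spanned by the $X^{-j}P_S$ with $w-u<j<u$, and the constant term of $X^{-j}P_S$ is the coefficient of $X^j$ in $P_S$. So the condition is that $S$ be a gap set. This proves both formulas.

Finally, a nonzero $f\in L$ has at most $2u-2$ zeros in $U$, so $d\ge q-2u+3$. The Singleton bound $q-2u+4$ is attained exactly when the dual is MDS, that is, when $d^\perp=2u$.
\end{proof}

The last paragraph applies equally to $\B_u^\perp$, which is the subcode $f_0=0$ of $\C_u$, and gives $d(\B_u^\perp)=d$. Hence Theorem~\ref{thm-main} also yields the parameters of the BCH codes and their duals found in \cite{SD}.

Parts 1) and 2a) of the theorem follow from the next lemma. Its first assertion goes back to \cite{TH}, and the case in which $q$ is a power of $u$ goes back to \cite{LDM}.

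\begin{lemma}\label{lem-general}
We have $w_u=u$ if and only if $u\mid(q+1)$. If $(u+1)\mid(q+1)$ or $q$ is a power of $u$, then $w_u\le u+1$.
\end{lemma}

\begin{proof}
A gap set of size $u$ is a set with $P_S=X^u-c$, that is, a coset of a subgroup of $U$ of order $u$. This gives the first assertion. A subgroup of order $u+1$ is a gap set too.

If $q$ is a power of $u$, choose $\theta\in\gf(q^2)\setminus\gf(q)$. Let $S$ consist of $1$ and the points $(t-\theta)/(t-\theta^q)$ with $t\in\gf(u)$. These are $u+1$ distinct elements of $U$. Since $t^u=t$, they are roots of the nonzero polynomial
\[
(\theta^qX-\theta)^u(X-1)-(\theta^qX-\theta)(X-1)^u,
\]
which involves only $X^{u+1}$, $X^u$, $X$ and $1$. It is thus a scalar multiple of $P_S$, and $S$ is a gap set.
\end{proof}

The next lemma is needed only for even $q$ and for the weight distributions. It follows the method of \cite{DT,TD}, in which a set is completed by one point. Let $N_u$ be the number of gap sets of size $2u-2$.

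\begin{lemma}\label{lem-count}
Let $k=u-1\ge2$ and suppose that $w_u\ge2k$. Let $M$ be the number of pairs $(T,v)$ with $T\subseteq U$, $|T|=2k-2$, $v\in U\setminus T$ and
\begin{equation}\label{eq-double}
\sigma_{k-2}(T)v^2+2\sigma_{k-1}(T)v+\sigma_k(T)=0.
\end{equation}
Then $2kN_u=\binom{q+1}{2k-1}-M$.
\end{lemma}

\begin{proof}
A subset $F\subseteq U$ of size $2k-1$ is not a gap set, so $\sigma_{k-1}(F)$ and $\sigma_k(F)$ are not both zero. By \eqref{eq-conj}, exactly one $v\in U$ satisfies $\sigma_k(F)+v\sigma_{k-1}(F)=0$. For $v\notin F$, this equation says that $F\cup\{v\}$ is a gap set, and each gap set of size $2k$ arises from $2k$ sets $F$. For $v\in F$, it is \eqref{eq-double} with $T=F\setminus\{v\}$.
\end{proof}

\subsection{The cases $u=2$ and $u=3$}

The case $u=2$ is Part 1) for odd $q$ and Part 2a) for even $q$.

\begin{proof}[Proof of Theorem~\ref{thm-main}, Part 2b)]
Here $q\ge5$, and $w_3\ge4$ by Lemma~\ref{lem-general}. We need four points of $U$ with $\sigma_2=0$. For odd $q$ take $\{1,-1,\beta,\beta^{-1}\}$, as in \cite{SD}. For even $q$ and $T=\{y,z\}$, Equation \eqref{eq-double} reads $v^2=yz$, which has exactly one solution in $U\setminus T$. Therefore
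\begin{equation}\label{eq-N3}
4N_3=\binom{q+1}3-\binom{q+1}2>0.
\end{equation}
In both cases $w_3=4$.
\end{proof}

\subsection{The case $u=4$}

The following lemma replaces the trace sums and both existence lemmas used for this case in \cite{SD}.

\begin{lemma}\label{lem-nonsquares}
Let $q\equiv1\pmod4$ and $q>5$. Then $\gf(q)$ contains two distinct nonsquares $a$ and $b$ such that
\begin{equation}\label{eq-key}
(a+1)(b+1)=-4.
\end{equation}
\end{lemma}

\begin{proof}
Note that $-1$ is a square.

\emph{Case 1: $5$ is a nonsquare.} Then $p\notin\{3,5,29\}$, since $5$ equals $-1$, $0$ and $11^2$, respectively, in these characteristics. Hence
\[
\left(-6,-\tfrac15\right),\qquad(3,-2),\qquad\left(\tfrac53,-\tfrac52\right)
\]
are solutions of \eqref{eq-key} with $a\ne b$. Take the first if exactly one of $2$ and $3$ is a square, the second if neither is, and the third if both are.

\emph{Case 2: $5=s^2$ with $s\in\gf(q)^*$.} If $s$ is a nonsquare, take $(s,-s)$. Otherwise $-1,-5,s,-s$ are four nonzero squares, and they are distinct because $p\nmid20$. So the set
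\[
W=\gf(q)\setminus\{0,-1,-5,s,-s\}
\]
has four more nonsquares than squares. The involution $a\mapsto b$ of $\gf(q)\setminus\{-1\}$ defined by \eqref{eq-key} exchanges $0$ with $-5$ and $s$ with $-s$, so it permutes $W$. It must then send at least four nonsquares to nonsquares, and it has at most two fixed points.

\emph{Case 3: $p=5$.} For nonzero $a$ and $b$, Equation \eqref{eq-key} now reads $a^{-1}+b^{-1}=-1$. Fix a nonsquare $n$. The equation $(r-t)(r+t)=-n$ has $q-1$ solutions $(r,t)\in\gf(q)^2$, and $rt\ne0$ in all of them. Each gives a solution $a=n/r^2$, $b=-n/t^2$ in nonsquares. If $a=b$, then $r^2=-t^2=-n/2$. This holds for at most four pairs $(r,t)$, and $q-1>4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}, Part 2c)]
Here $q\equiv1\pmod4$ and $q\ge9$, and $w_4\ge5$ by Lemma~\ref{lem-general}. We need five points of $U$ with $\sigma_2=\sigma_3=0$. Take $a$ and $b$ from Lemma~\ref{lem-nonsquares}. The five distinct elements $0,\pm\sqrt a,\pm\sqrt b$ of $\gf(q^2)$ satisfy $\xi^q=-\xi$. So the Cayley transform $\xi\mapsto(1+\xi)/(1-\xi)$ sends them to five distinct elements $1,x^{\pm1},y^{\pm1}$ of $U$. For this set,
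\begin{align*}
\sigma_2&=(1+x+x^{-1})(1+y+y^{-1})+1\\
&=\frac{3+a}{1-a}\cdot\frac{3+b}{1-b}+1
=\frac{2\big((a+1)(b+1)+4\big)}{(1-a)(1-b)}=0.
\end{align*}
By \eqref{eq-conj}, $\sigma_3=0$ as well. Hence $w_4=5$ and $d^\perp=6$.
\end{proof}

\begin{example}
For $q=13$, Case 1 gives $(a,b)=(7,5)$. The five points are the roots of
\[
(X-1)(X^2-6X+1)(X^2+3X+1)=X^5-4X^4+4X-1.
\]
Thus $\overline{\C_4}$ is a $[15,7,8]$ code and its dual is a $[15,8,6]$ code.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-main}, Part 3a)]
Again $w_4\ge5$. Suppose that $\{x,x_1,\ldots,x_4\}$ is a gap set, with polynomial $P=X^5+aX^4+bX+c$. We use a substitution that is standard for such polynomials (see \cite{Bluher}). In characteristic $2$,
\[
P(x+Y)=Y^5+(x+a)Y^4+P'(x)Y,\qquad P'(x)\ne0.
\]
So the elements $z_i=1/(x+x_i)$ satisfy $P'(x)z_i^4+(x+a)z_i=1$. Adding two of these equations gives $(z_i+z_j)^3=(x+a)/P'(x)$ for $i\ne j$. Hence
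\[
\rho=\frac{z_1+z_2}{z_1+z_3}=\frac{(x_1+x_2)(x+x_3)}{(x_1+x_3)(x+x_2)}
\]
has order $3$. Inverting $x,x_1,x_2,x_3$ leaves the right side unchanged, so $\rho^q=\rho$. Then $3\mid(q-1)$, which is false for odd $m$.

Thus $w_4\ge6$, and Lemma~\ref{lem-count} applies with $k=3$. By Lemma~\ref{lem-four}, Equation \eqref{eq-double} has exactly one solution $v\in U\setminus T$ for each $T$. As $q>8$,
\begin{equation}\label{eq-N4}
6N_4=\binom{q+1}5-\binom{q+1}4>0.
\end{equation}
So $w_4=6$.
\end{proof}

\subsection{The cases $u=\lfloor\frac{q-1}2\rfloor$ and $u=\lfloor\frac{q+1}2\rfloor$}

For odd $q$ these cases belong to Parts 1) and 2a).

\begin{proof}[Proof of Theorem~\ref{thm-main}, Part 3b)]
We compute $w_u=d(\B_u)$. The span of $\B_u$ has the basis $(x^i)_{x\in U}$, where $i=0$ or $u\le i\le q+1-u$. Relabel the positions by $x=y^2$. As in \cite{SD}, this doubles the exponents modulo $q+1$. They become $0,\pm1$ for $u=\frac q2$, and $0,\pm1,\pm3$ for $u=\frac q2-1$.

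In the first case a nonzero word has at most two zeros. So $w_u\ge q-1=2u-1$, and equality holds.

In the second case $q\ge8$, and a nonzero word has at most six zeros. Since $\binom{q+1}3>q^2$, two different $3$-subsets of $U$ have the same sum. Their symmetric difference $R$ has sum zero and size $2$, $4$ or $6$. Size $2$ is impossible in characteristic $2$, and Lemma~\ref{lem-four} excludes size $4$. So $|R|=6$, and $\sigma_1(R)=\sigma_5(R)=0$ by \eqref{eq-conj}. Then $(y^{-3}P_R(y))_{y\in U}$ is a word with exactly six zeros, and $w_u=q-5$.
\end{proof}

All parts of Theorem~\ref{thm-main} are now proved.

\subsection{The weight distributions}

By \cite{FW}, every $[n,k,n-k]$ NMDS code over $\gf(q)$ satisfies
\[
A_{n-k+s}=\binom n{k-s}\sum_{j=0}^{s-1}(-1)^j\binom{n-k+s}j(q^{s-j}-1)+(-1)^s\binom ksA_{n-k}
\]
for $1\le s\le k$. Each of the three NMDS weight distributions in \cite{SD} is therefore fixed by a single number. These numbers are taken there from \cite{DT,TD}. They also follow from the counts above.

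\begin{corollary}
We have
\[
A_{q-2u+3}(\overline{\C_u})=
\begin{cases}
\frac{(q-4)(q-1)q(q+1)}{24}&\text{if $u=3$ and $q=2^m$ with $m\ge4$ even},\\[2pt]
\frac{(q-1)^2q(q+1)}{24}&\text{if $u=3$ and $q=3^m$ with $m\ge2$},\\[2pt]
\frac{(q-1)(q-8)}{30}\binom{q+1}4&\text{if $u=4$ and $q=2^m$ with $m\ge5$ odd}.
\end{cases}
\]
\end{corollary}

\begin{proof}
A word of \eqref{eq-model} of weight $q-2u+3$ vanishes at the last position and on a set $S\subseteq U$ of size $2u-2$, so $f$ is a scalar multiple of $X^{1-u}P_S$. The subcode vanishing at these positions has dimension $1$ if $S$ is a gap set, and $0$ otherwise. Hence $A_{q-2u+3}(\overline{\C_u})=(q-1)N_u$. The first and third formulas follow from \eqref{eq-N3} and \eqref{eq-N4}. For $p=u=3$ and $T=\{y,z\}$, Equation \eqref{eq-double} reads $(v-y)(v-z)=0$. So $M=0$ and $4N_3=\binom{q+1}3$, which gives the second formula.
\end{proof}

\section{Summary and concluding remarks}\label{sec-end}

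The parameters of $\overline{\C_u}$ and its dual depend only on the least size of a gap set. We found this size directly in every case treated in \cite{SD}, and the same counts gave the weight distributions of the three NMDS families.

The case $u=4$ with $q$ odd uses only Lemma~\ref{lem-gap}, the first assertion of Lemma~\ref{lem-general}, and Lemma~\ref{lem-nonsquares}. It needs no character sum estimate, no reciprocity law and no separate check of small fields. In particular, $d(\C_{(q,q+1,4,1)})=5$ and $d((\overline{\C_4})^\perp)=6$ for $q=5^m$ with $m\ge3$ odd, as Sun and Ding conjectured. Their problem for $5\le u\le\lfloor\frac{q-3}2\rfloor$ is not addressed here beyond Parts 1) and 2a) of Theorem~\ref{thm-main}.

\end{document}
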